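\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short construction of onduloid-type domains]{A short construction of
onduloid-type domains for overdetermined problems with general nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruiz, Sicbaldi and Wu showed that the cylinder $B\times\R$ bifurcates into
periodic domains where $\Delta u+f(u)=0$ has a positive solution with zero
Dirichlet data and constant Neumann data, provided that the ball $B$ carries a
nondegenerate positive solution with nonzero normal derivative. We give a short
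proof of their theorem which needs no Dirichlet-to-Neumann operator. A
substitution known from the theory of water waves turns the problem into an
explicit equation for one unknown, and the bifurcation is read off from the first
eigenvalue of a Robin problem in $B$. The proof also shows that nondegeneracy is
needed only to prescribe the mean radius of the domains.
\end{abstract}

\keywords{Overdetermined elliptic problems; Robin eigenvalues; local bifurcation}

\maketitle

\section{Introduction and main result}

We consider the overdetermined problem
\begin{equation}\label{over}
\begin{cases}
\Delta u+f(u)=0 &\text{in }\Omega,\\
u>0 &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega,\\
\partial_\nu u=\text{constant} &\text{on }\partial\Omega,
\end{cases}
\end{equation}
in a domain $\Omega\subset\R^{n+1}$, $n\ge1$, with outer unit normal $\nu$.
Throughout, $f:[0,+\infty)\to\R$ is of class $C^{1,\alpha}$, with $0<\alpha<1$.

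\medskip

By Serrin's theorem \cite{S71}, the only smooth bounded domains in which
\eqref{over} can be solved are balls. Berestycki, Caffarelli and Nirenberg
\cite{BCN97} conjectured a similar rigidity for unbounded domains. Sicbaldi
\cite{S10} disproved their conjecture, for linear $f$, by means of periodic
perturbations of $B\times\R$, where $B$ is the unit ball of $\R^n$; see also
\cite{SS12}. These domains resemble the regions enclosed by Delaunay's onduloids.
Further examples were found in \cite{DPW15} for the Allen--Cahn equation and in
\cite{FMW17} for $f\equiv1$. Ruiz, Sicbaldi and Wu \cite{RSW22} then treated a
general $f$, under two hypotheses.

\medskip

\textbf{Assumption 1:} Some function $\phi\in C^{2,\alpha}(\overline B)$, positive
in $B$, satisfies
\begin{equation}\label{ball}
\Delta\phi+f(\phi)=0\ \text{ in }B,\qquad
\phi=0\ \text{ and }\ \partial_\nu\phi\neq0\ \text{ on }\partial B.
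\end{equation}

Such a function is radial by \cite{GNN79}. We write $\phi=\phi(r)$, $r=|x|$, and
note that $\phi'(1)<0$. Let
\[
L=\Delta_x+f'(\phi).
\]

\textbf{Assumption 2:} The only radial $z\in C^{2,\alpha}(\overline B)$ with $Lz=0$
in $B$ and $z=0$ on $\partial B$ is $z\equiv0$.

\medskip

Our purpose is to give a simpler proof of their result.

\begin{theorem}[Ruiz, Sicbaldi and Wu]\label{main}
Under Assumptions 1 and 2, there are $T_*>0$, $\epsilon>0$ and a continuous curve
\[
(-\epsilon,\epsilon)\ni s\longmapsto (v_s,T_s)\in C^{2,\alpha}(\R/\Z)\times\R,
\]
with $T_0=T_*$, $v_0=0$ and $v_s\ne0$ for $s\neq0$, such that \eqref{over} has a
solution $u_s$ in
\[
\Omega_s=\big\{(x,t)\in\R^n\times\R:\ |x|<1+v_s(t/T_s)\big\}
\]
which is $T_s$-periodic in $t$ and bounded. Furthermore,
\begin{equation}\label{mean}
\int_0^1v_s(t)\,dt=0.
\end{equation}
\end{theorem}

The proof gives $v_s=s\cos(2\pi t)+o(s)$. It also shows that Assumption 2 matters
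only for the normalization \eqref{mean}. If that assumption fails, the branch
still exists, and one prescribes the Neumann constant instead
(Theorem~\ref{degenerate}). This covers the linear case of \cite{S10,SS12}, which
Theorem~\ref{main} leaves out.

\medskip

In \cite{RSW22} one first solves the Dirichlet problem in every perturbed
cylinder, and then looks for zeros of a nonlinear Dirichlet-to-Neumann operator;
see \cite{WXZ26} for a recent use of the same scheme. For general $f$ this
operator is defined only for certain periods. One therefore has to follow the
negative Dirichlet eigenvalues of $L$, to compare them with a Robin eigenvalue,
and to study a nonlocal linearization through several constrained minimization
problems.

None of these steps occurs below. We pull the solution back to the straight
cylinder and write it as
\begin{equation}\label{ansatz}
U=\phi+w+v\,r\phi'(r),\qquad\text{where}\quad v=-\frac{w|_{r=1}}{\phi'(1)}.
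\end{equation}
The single function $w$ determines both the domain and the solution, and the
Dirichlet condition holds identically. The linearization at $w=0$ is a Robin
problem. Its Fredholm property is classical, and one Fourier expansion gives both
its kernel and the transversality condition of Crandall and Rabinowitz.

\medskip

The substitution \eqref{ansatz} is not new. It is a form of Alinhac's good unknown
\cite{A89}, and it is the cylindrical analogue of the $\mathcal T$-isomorphism
that Ehrnstr\"om, Escher and Wahl\'en \cite{EEW11} used to construct steady water
waves by bifurcation; see \cite{V20} for general vorticity and \cite{EWW22} for
axisymmetric waves. For overdetermined problems with zero Neumann data, Fall,
Minlend and Weth \cite{FMW23} eliminated the boundary profile by a related
substitution, which Minlend and Wu \cite{MW24} extended to nonlinear equations. A
formulation with one unknown also appears in \cite{M23}. The Robin eigenvalue and
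the value of $T_*$ come from \cite{RSW22}, where the sign argument of our
Lemma~\ref{robin} is used for $n=1$. What we add is the observation that these
ideas together make the Dirichlet theory of \cite{RSW22} unnecessary.

\medskip

Section~\ref{s2} deals with the Robin problem in the ball. The equation for $w$ is
set up and linearized in Section~\ref{s3}, and its linearization is analyzed in
Section~\ref{s4}. Section~\ref{s5} completes the proof. Apart from the radial
symmetry of $\phi$, we rely only on textbook linear elliptic theory and on the
Crandall--Rabinowitz theorem.

\section{Preliminaries on a linear problem in the ball}\label{s2}

Since $f(\phi)\in C^{1,\alpha}(\overline B)$, Schauder theory gives
$\phi\in C^{3,\alpha}(\overline B)$. Differentiating \eqref{ball} we get
$L(\partial_i\phi)=0$ for $i=1,\dots,n$. Hence the radial function
$Z=x\cdot\nabla\phi=r\phi'(r)$ belongs to $C^{2,\alpha}(\overline B)$ and satisfies
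\begin{equation}\label{Z}
LZ=2\Delta\phi,\qquad Z(1)=\phi'(1),\qquad Z'(1)=\phi'(1)+\phi''(1).
\end{equation}

Put $c=-\phi''(1)/\phi'(1)$ and consider, without imposing any symmetry, the
eigenvalue problem
\begin{equation}\label{eig}
L\psi+\gamma\psi=0\ \text{ in }B,\qquad
\partial_\nu\psi+c\,\psi=0\ \text{ on }\partial B.
\end{equation}
We recall the classical facts, valid for either sign of $c$. The lowest eigenvalue
$\gamma_1$ is the minimum of
$\int_B(|\nabla\psi|^2-f'(\phi)\psi^2)+c\int_{\partial B}\psi^2$ over
$\psi\in H^1(B)$ with $\|\psi\|_{L^2}=1$. It is simple, and it has an eigenfunction
$\psi_1\in C^{2,\alpha}(\overline B)$ which is positive in $B$.

\begin{lemma}\label{robin}
We have $\gamma_1<0$. The function $\psi_1$ is radial, and $\psi_1(1)>0$.
\end{lemma}

\begin{proof}
The function $\partial_1\phi=\phi'(r)\,x_1/r$ solves \eqref{eig} with $\gamma=0$,
because $\phi''(1)+c\,\phi'(1)=0$. It changes sign, so $0$ is an eigenvalue but
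not the lowest one. By simplicity $\psi_1$ is radial. If $\psi_1(1)=0$, then also
$\psi_1'(1)=0$, and uniqueness for the radial ODE would give $\psi_1\equiv0$.
\end{proof}

We normalize $\psi_1(1)=-\phi'(1)$ and define
\begin{equation}\label{star}
T_*=\frac{2\pi}{\sqrt{-\gamma_1}},\qquad w_*(x,t)=\psi_1(x)\cos(2\pi t).
\end{equation}

\section{Formulation in the straight cylinder and linearization}\label{s3}

Extend $f$ to $\R$ by $f(\tau)=f(0)+f'(0)\tau$ for $\tau<0$. To make composition
with $f$ differentiable, we work with a fixed H\"older exponent
$\beta\in(0,\alpha)$, and we return to $\alpha$ at the end. Both steps use the
elementary inequality between H\"older seminorms
\begin{equation}\label{interp}
[g]_{p}\le\big(2\|g\|_\infty\big)^{1-p/q}\,[g]_{q}^{\,p/q},\qquad 0<p<q\le1.
\end{equation}
Let $\Sigma=B\times\R/\Z$ and
\[
X=C^{2,\beta}_r(\overline\Sigma),\qquad
Y=C^{0,\beta}_r(\overline\Sigma)\times C^{1,\beta}(\R/\Z),
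\]
where the subscript $r$ indicates functions that are radial in $x$. We denote by
$X_e$ and $Y_e$ the subspaces of functions that are even in $t$, and by $w(1,t)$
the value of $w\in X$ at $r=1$.

To $w\in X$ we associate, as in \eqref{ansatz},
\begin{equation}\label{U}
v(t)=-\frac{w(1,t)}{\phi'(1)},\qquad \rho=1+v,\qquad U=\phi+w+vZ.
\end{equation}
By \eqref{Z}, $U=0$ on $\partial\Sigma$. Choose $r_0\in(0,1)$ with $\phi'<0$ on
$[r_0,1]$. If $w$ lies in a small ball $\mathcal O\subset X$ centered at $0$, then
$\rho>0$, $U>0$ for $r\le r_0$, and $\partial_rU<0$ for $r_0\le r\le1$. Thus $U>0$
in $\Sigma$.

Given $w\in\mathcal O$ and $T>0$, define a $T$-periodic function $u$ on the closure
of $\Omega=\{(x,t):|x|<\rho(t/T)\}$ by
\begin{equation}\label{u}
u\big(\rho(t)x,\,Tt\big)=U(x,t),\qquad |x|\le1.
\end{equation}
It is positive in $\Omega$ and vanishes on $\partial\Omega$. Under this change of
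variables, the derivatives $\nabla_x$ and $\partial_t$ in $\Omega$ become
$\rho^{-1}\nabla_x$ and $T^{-1}\cD$, where
\[
\cD=\partial_t-\frac{\rho'}{\rho}\,x\cdot\nabla_x .
\]
At $r=1$ we have $\partial_tU=0$ and $\partial_rU<0$, so that
\[
\partial_\nu u=-|\nabla u|=\rho^{-1}\sqrt{1+(\rho'/T)^2}\;\partial_rU.
\]
We therefore define $F=(F_1,F_2):\mathcal O\times(0,+\infty)\to Y$ by
\begin{equation}\label{F}
\begin{aligned}
F_1(w,T)&=\rho^{-2}\Delta_xU+T^{-2}\cD^2U+f(U),\\
F_2(w,T)&=\rho^{-1}\sqrt{1+(\rho'/T)^2}\;\partial_rU(1,\cdot)-\phi'(1).
\end{aligned}
\end{equation}
By construction, for $b\in\R$,
\begin{equation}\label{goal}
F(w,T)=(0,b)\quad\Longrightarrow\quad
u\text{ solves \eqref{over} in }\Omega,\text{ with }\partial_\nu u=\phi'(1)+b.
\end{equation}
Note that $F(0,T)=0$, that $F(\cdot,T)$ commutes with translations in $t$, and that
it maps $\mathcal O\cap X_e$ into $Y_e$.

\begin{proposition}\label{lin}
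The map $F$ is of class $C^1$, and $D_TD_wF$ exists and is continuous. Moreover
$D_wF(0,T)=A_T$, where
\[
A_Tw=\big(Lw+T^{-2}w_{tt},\ (\partial_rw+c\,w)(1,\cdot)\big).
\]
\end{proposition}

\begin{proof}
The functions $\rho$ and $U$ depend affinely and continuously on $w$, and H\"older
spaces are Banach algebras. Hence all terms in \eqref{F} are smooth in $(w,T)$,
except possibly $f(U)$, which does not involve $T$. If $U_j\to U$ in $X$, then
$f'(U_j)$ is bounded in $C^{0,\alpha}$ and tends to $f'(U)$ uniformly, hence in
$C^{0,\beta}$ by \eqref{interp}. The identity
$f(U+h)-f(U)=h\int_0^1f'(U+\theta h)\,d\theta$ then shows that $U\mapsto f(U)$ is
$C^1$ from $X$ to $C^{0,\beta}(\overline\Sigma)$.

We now expand at $w=0$, writing $\simeq$ for equality up to $o(\|w\|_X)$. In
$C^{1,\beta}$ we have $\cD U\simeq w_t+v'Z-v'Z=w_t$, so that
$\cD^2U\simeq w_{tt}$ in $C^{0,\beta}$. By \eqref{ball} and \eqref{Z},
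\begin{align*}
\rho^{-2}\Delta_xU+f(U)&\simeq Lw+v\,(LZ-2\Delta\phi)=Lw,\\
F_2(w,T)&\simeq \partial_rw(1,\cdot)+v\,\big(Z'(1)-\phi'(1)\big)
=\partial_rw(1,\cdot)+\phi''(1)\,v.
\end{align*}
Finally, $\phi''(1)\,v=c\,w(1,\cdot)$.
\end{proof}

\section{Study of the operator $A_T$}\label{s4}

We first record what Schauder theory says about $A_{T_*}$.

\begin{lemma}\label{fred}
The operator $A_{T_*}:X_e\to Y_e$ is Fredholm of index zero, and there is $K>0$
such that
\begin{equation}\label{schauder}
\|w\|_X\le K\big(\|A_{T_*}w\|_Y+\|w\|_\infty\big)\qquad\text{for all }w\in X.
\end{equation}
\end{lemma}

\begin{proof}
Since $\overline\Sigma$ is diffeomorphic to the closure of a smooth bounded domain
of $\R^{n+1}$ (a solid torus, or an annulus if $n=1$), the theory of the oblique
derivative problem applies, and \eqref{schauder} is the Schauder estimate
\cite[Theorem 6.30]{GT}. By \cite[Theorem 6.31]{GT}, the map
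\[
w\longmapsto\big(\Delta_xw+T_*^{-2}w_{tt},\ (\partial_\nu w+w)|_{\partial\Sigma}\big)
\]
is an isomorphism from $C^{2,\beta}(\overline\Sigma)$ onto
$C^{0,\beta}(\overline\Sigma)\times C^{1,\beta}(\partial\Sigma)$. It commutes with
orthogonal transformations of $x$ and with $t\mapsto-t$, so it restricts to an
isomorphism $X_e\to Y_e$. It differs from $A_{T_*}$ by the compact operator
$w\mapsto(f'(\phi)w,(c-1)w(1,\cdot))$.
\end{proof}

The next statement will give the kernel and the transversality condition at once.

\begin{proposition}\label{fourier}
Suppose that $w\in X_e$ and $A_{T_*}w=(a\,w_*,\,b)$ with $a,b\in\R$. Then $a=0$ and
$w\in w_0+\R w_*$, where the radial function $w_0=\int_0^1w(\cdot,t)\,dt$ satisfies
\begin{equation}\label{zero}
Lw_0=0\ \text{ in }B,\qquad w_0'(1)+c\,w_0(1)=b.
\end{equation}
\end{proposition}

\begin{proof}
Being even in $t$, the function $w$ is determined by its coefficients
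$w_k(x)=\int_0^1w(x,t)\cos(2\pi kt)\,dt$, $k\ge0$. Integrating the equation in $t$
gives \eqref{zero}. For $k\ge1$, since $4\pi^2/T_*^2=-\gamma_1$, we obtain
\[
Lw_k+k^2\gamma_1w_k=\begin{cases}\frac a2\,\psi_1&\text{if }k=1,\\
0&\text{if }k\ge2,\end{cases}
\qquad \partial_\nu w_k+c\,w_k=0\ \text{ on }\partial B.
\]
If $k\ge2$, then $k^2\gamma_1<\gamma_1$ by Lemma~\ref{robin}. So $k^2\gamma_1$ is
not an eigenvalue of \eqref{eig}, and $w_k=0$. As $w_1$ and $\psi_1$ satisfy the
same Robin condition, Green's formula gives
\[
\frac a2\int_B\psi_1^2=\int_B\psi_1\,(L+\gamma_1)w_1
=\int_Bw_1\,(L+\gamma_1)\psi_1=0.
\]
Hence $a=0$, and then $w_1\in\R\psi_1$ because $\gamma_1$ is simple.
\end{proof}

\section{Bifurcation and proof of the main result}\label{s5}

We use the following form of \cite[Theorem 1.7]{CR71}.

\begin{theorem}[Crandall--Rabinowitz]\label{CR}
Let $\mathcal X,\mathcal Y$ be Banach spaces, and let $G$ be a $C^1$ map from a
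neighborhood of $(0,T_*)$ in $\mathcal X\times\R$ into $\mathcal Y$, such that
$G(0,T)=0$ for all $T$ and $D_TD_wG$ exists and is continuous. Suppose that
\begin{itemize}
\item[(i)] $D_wG(0,T_*)$ is Fredholm of index zero;
\item[(ii)] $\Ker D_wG(0,T_*)=\R w_*$, with $w_*\ne0$;
\item[(iii)] $D_TD_wG(0,T_*)\,w_*\notin\Img D_wG(0,T_*)$.
\end{itemize}
Then there is a continuous curve $s\mapsto(w(s),T_s)\in\mathcal X\times\R$,
$|s|<\epsilon$, with $G(w(s),T_s)=0$, $T_0=T_*$ and $w(s)=s\,w_*+o(s)$ as $s\to0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Step 1: the branch.} Let
\[
\mathcal X=\Big\{w\in X_e:\ \int_0^1w(1,t)\,dt=0\Big\},\qquad
\mathcal Y=Y_e\big/\{(0,b):b\in\R\},
\]
and let $G$ be the restriction of $F$ to
$(\mathcal O\cap\mathcal X)\times(0,+\infty)$, followed by the quotient map. By
Proposition~\ref{lin}, $G$ has the regularity required in Theorem~\ref{CR}. The
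inclusion $\mathcal X\to X_e$ has index $-1$ and the quotient map has index $1$,
so (i) follows from Lemma~\ref{fred}.

By \eqref{star}, $w_*\in\mathcal X$ and $A_{T_*}w_*=0$. Conversely, let
$w\in\mathcal X$ satisfy $A_{T_*}w=(0,b)$. By Proposition~\ref{fourier},
$w\in w_0+\R w_*$ with $Lw_0=0$, and $w_0(1)=0$ because $w\in\mathcal X$. Then
$w_0\in C^{2,\alpha}(\overline B)$ by Schauder theory, and Assumption 2 gives
$w_0=0$. This proves (ii). Finally,
\[
D_TD_wF(0,T_*)\,w_*=\big(8\pi^2T_*^{-3}\,w_*,\,0\big),
\]
so (iii) follows from the assertion $a=0$ in Proposition~\ref{fourier}.

Theorem~\ref{CR} yields a curve $(w(s),T_s)$ with $F(w(s),T_s)=(0,b_s)$ for some
constants $b_s$. Define $v_s$ and $u_s$ from $(w(s),T_s)$ by \eqref{U} and
\eqref{u}. By \eqref{goal}, $u_s$ is a $T_s$-periodic, hence bounded, solution of
\eqref{over} in $\Omega_s$, and \eqref{mean} holds because $w(s)\in\mathcal X$. The
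curve $s\mapsto v_s$ is continuous in $C^{2,\beta}(\R/\Z)$, and
$v_s=s\cos(2\pi t)+o(s)$ in this space. After reducing $\epsilon$, we thus have
$v_s=0$ only for $s=0$.

\medskip

\textbf{Step 2: the exponent $\alpha$.} We use the classical method of difference
quotients. Choose $\delta>0$ such that $\|D_wF(w,T)-A_{T_*}\|\le1/(2K)$, in the
norm of operators $X\to Y$, whenever $\|w\|_X<\delta$ and $|T-T_*|<\delta$. Reduce
$\epsilon$ so that the curve stays in this convex set. For $h\in\R$ let
\[
\zeta(x,t)=w(s)(x,t+h)-w(s)(x,t).
\]
By translation invariance, $\|w(s)+\zeta\|_X<\delta$ and
$F(w(s)+\zeta,T_s)=(0,b_s)=F(w(s),T_s)$. The mean value inequality, applied to
$F(\cdot,T_s)-A_{T_*}$, gives $\|A_{T_*}\zeta\|_Y\le\|\zeta\|_X/(2K)$. Hence, by
\eqref{schauder},
\[
\|\zeta\|_X\le2K\|\zeta\|_\infty\le2K\delta\,|h|.
\]
In particular the functions $v_s''$ are Lipschitz, uniformly in $s$. They depend
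continuously on $s$ in the supremum norm by Step 1, and therefore in
$C^{0,\alpha}$, by \eqref{interp} with $p=\alpha$ and $q=1$. Thus $s\mapsto v_s$ is
continuous with values in $C^{2,\alpha}(\R/\Z)$.
\end{proof}

Assumption 2 was used only once, to show that $w_0=0$. When it fails, the Robin
condition in \eqref{zero} serves the same purpose.

\begin{theorem}\label{degenerate}
Suppose that Assumption 1 holds and Assumption 2 fails. Then the conclusions of
Theorem~\ref{main} hold with \eqref{mean} replaced by
$\partial_\nu u_s=\phi'(1)$ on $\partial\Omega_s$. Moreover
$v_s=s\cos(2\pi t)+o(s)$ uniformly in $t$, so $\Omega_s$ is not a straight cylinder
for small $s\neq0$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{CR} with $\mathcal X=X_e$, $\mathcal Y=Y_e$ and $G=F$.
Conditions (i) and (iii) follow from Lemma~\ref{fred} and
Proposition~\ref{fourier}. For (ii) we must show that a radial solution $w_0$ of
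\eqref{zero} with $b=0$ vanishes. Let $z\not\equiv0$ be radial, with $Lz=0$ and
$z(1)=0$. Uniqueness for the radial ODE gives $z'(1)\ne0$, while Green's formula
gives $w_0(1)\,z'(1)=0$. So $w_0(1)=0$, hence $w_0'(1)=0$ by \eqref{zero}, and
$w_0\equiv0$. The rest of the previous proof applies with $b_s=0$.
\end{proof}

\end{document}
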